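\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Yang--Mills functionals for matrix algebras]
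{Yang--Mills functionals for ``Matrix algebras converge to the sphere''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 58B34, 58E15, 81T75}
\keywords{Yang--Mills functional, matrix algebras, coadjoint orbits,
projective modules, compactness, $\Gamma$-convergence}

\begin{document}

\begin{abstract}
Rieffel showed how matrix algebras converge to the sphere and to other
coadjoint orbits, and went on to treat vector bundles and Dirac operators.
We carry out the next step of his program, which concerns Yang--Mills
functionals.

For every integral coadjoint orbit we prove a compactness theorem for matrix
connections that assumes only bounds on their action and their rank. The limit
is a weak connection on the orbit. The action is lower semi-continuous, and
spectra and Wilson loops converge. Conversely, every Sobolev connection on a
vector bundle is such a limit, with convergence of the action. For $S^2$,
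$S^2\times S^2$ and $\bC P^2$ every limit is a Sobolev connection. There the
matrix actions $\Gamma$-converge to the classical Yang--Mills functional, and
their critical points of bounded action and rank subconverge to Yang--Mills
connections. On the sphere the size of the matrices determines the limit bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the main reasons that physicists replace a sphere by matrix algebras is
to do gauge theory on it \cite{Mad,Stn,GS,BMeS}. Rieffel made the convergence
of the algebras precise in \cite{R1}, for all integral coadjoint orbits of
compact semisimple Lie groups. In \cite{R2} he matched the monopole bundles on
the sphere with modules over the matrix algebras, and in \cite{R3} he treated
Dirac operators. Both of the latter papers name Yang--Mills functionals among
the structures that remain to be understood. They are our subject here.

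For the sphere the problem is easy to state. A connection is a triple of
skew-Hermitian $m\times m$ matrices $C_a$, and its action at level $n$ is
\[
\frac1{n+1}\Tr\Big(\sum_{a<b}\big|[C_a,C_b]-\epsilon_{abc}C_c\big|^2
+\frac{\mu_n}{n^2}\Big|\sum_aC_a^2+\frac{n(n+2)}4\Big|^2\Big).
\]
The first term is the Yang--Mills functional of Connes and Rieffel \cite{CR};
see also \cite{DKM}. The second gives a mass to the component of the gauge
field that is normal to the sphere. This is the model of Steinacker \cite{Stn}.
Models of the same kind for $\bC P^2$ and $S^2\times S^2$ are given in
\cite{GS,BMeS}.

In that literature the limit $n\to\infty$ is found by writing $C$ as a
representation plus a smooth perturbation, and expanding. This says nothing
about arbitrary matrices of bounded action, such as minimizers or critical
points. For these no bundle and no background representation is given, and a
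gauge transformation can move $C$ by an amount of order $n$. Moreover the
action is only a Hilbert--Schmidt norm. On $\bC P^2$ it allows the curvature to
be as large in operator norm as the commutators themselves. What is needed is a
counterpart of Uhlenbeck's compactness theorem \cite{Uhl} that produces the
bundle as well as the connection.

\begin{thm}[Informal version of Theorems \ref{main}, \ref{RR} and \ref{crit}]
Let $\cO$ be an integral coadjoint orbit of a compact connected semisimple Lie
group. Matrix connections of bounded action and bounded rank converge, along a
subsequence and after gauge transformations, to a weak connection on $\cO$.
The action does not increase in the limit. Every Sobolev connection on a vector
bundle over $\cO$ is such a limit, with convergence of the action.

If $\dim\cO\le4$, every limit is a Sobolev connection. So the matrix actions
$\Gamma$-converge to the Yang--Mills--Higgs functional, or to the pure
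Yang--Mills functional if $\mu_n\to\infty$ with $\mu_n=o(n^2)$. Critical points
converge to critical points. On the sphere, matrices converging to a connection
on a bundle of rank $r$ and degree $k$ have size $r(n+1)+k$ for large $n$.
\end{thm}

The closest rigorous results that we know are the following. Hawkins \cite{Haw}
quantized a given vector bundle. The theorems of \cite{R2}, and
Latr\'emoli\`ere's modular propinquity \cite{Lat}, compare modules that are
given in advance. Ioos, Kazhdan and Polterovich \cite{IKP} start, as we do, from
bare matrices. They show that an almost representation of $su(2)$ of rank one
is at bounded distance from an irreducible representation, if its curvature and
its Casimir defect divided by $n$ are $O(1/n)$ in operator norm. In that regime
the curvature disappears in the limit. For classical connections, compactness
under an $L^2$ bound on curvature is due to Uhlenbeck and Sedlacek
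\cite{Uhl,Sed} up to dimension four, and in higher dimensions to Petrache and
Rivi\`ere \cite{PR}, who use a different class of weak connections.

As in \cite{R2}, we represent modules by projections. The core estimate,
Theorem \ref{gauge}, gives every matrix connection a projection and a gauge
field whose energy is bounded linearly by the action and the rank. Its proof
combines the radial gauge with the dilation used by Gowers and Hatami for almost
representations of groups \cite{GH,DOT}. That estimate gives only weak
convergence of the gauge field. We pass to the limit in the curvature by
applying it to bounded sections that are regularized by the covariant Laplacian.

Two matters are left open. In dimension six or more there are limits that are
not Sobolev connections (Example \ref{sing}), and at those we prove only a lower
bound for the limiting action. In dimension four we do not determine how the
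exact size of the matrices is related to the instanton number lost in the limit.

\section{The algebras and their limits}

Let $G$ be a compact connected semisimple Lie group. Fix an invariant inner
product on its Lie algebra $\fg$, and an orthonormal basis $\{E_a\}$. Subscripts
$a$ and $[a,b]$ stand for $E_a$ and $[E_a,E_b]$. We view weights as elements of
$\fg$, so that an element $Y$ of the Cartan subalgebra acts on a vector of weight
$\gamma$ by $i\ip\gamma Y$.

Fix a dominant integral weight $\lambda\ne0$. Let $\cO\subset\fg$ be its orbit,
with invariant probability measure and coordinate functions $x_a$, and put
$N=\dim\cO$. Let $(\cH^n,U)$ be the irreducible representation of highest weight
$n\lambda$. Put $\cB^n=\cL(\cH^n)$, $d_n=\dim\cH^n=O(n^{N/2})$ and
$u_a=-iU_a/n$. The group acts on $\cB^n$ by conjugation and on functions on
$\cO$ by translation. We write $\alpha_g$ for both actions, and $\delta_Y$ for
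their generators. We give $\cO$ the normal metric, for which
$|df|^2=\sum|\delta_af|^2$ and the Laplacian is $-\sum\delta_a^2$.

\begin{notation}
At level $n$ we put $\tau=d_n^{-1}\Tr$ on \emph{every} Hilbert space, and
$\|b\|_s=\tau(|b|^s)^{1/s}$. The operator norm is $\|b\|$. For operator-valued
functions on $\cO$ the trace is $\int\tr$, and $|b|$ is the pointwise
Hilbert--Schmidt norm. The letter $c$ denotes positive constants that do not
depend on $n$ or on the matrices.
\end{notation}

Let $P_x$, for $x\in\cO$, be the coherent-state projections. The Toeplitz map
$T_nf=d_n\int f(x)P_x\,dx$ and the symbol map $\sigma_nb(x)=\Tr(bP_x)$ are
adjoint to each other. They are unital, completely positive, equivariant and
trace-preserving, so they are contractions for $\|\cdot\|_2$. The map $\sigma_n$
is injective \cite{R1}. For smooth $f$ and $g$ we have, by \cite{BMS,Sch} and
\cite{Tuy},
\begin{equation}\label{bms}
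\|T_nf\,T_ng-T_n(fg)\|=O(1/n),\qquad \|u_a-T_nx_a\|=O(1/n).
\end{equation}

We evaluate polynomials at non-commuting variables by symmetrizing each
monomial. Let $R$ be an irreducible representation with highest weight $\gamma$
and highest weight unit vector $v$, where $|\gamma|\le Mn$. On moving raising
operators to the right we find, for each polynomial $f$ on $\fg$,
\begin{equation}\label{hw}
|\ip{f(-iR/n)v}{v}-f(\gamma/n)|\le c(f,M)/n .
\end{equation}

We apply $T_n$, $\sigma_n$ and $\delta_a$ entrywise to Hilbert--Schmidt
operators on $\cH^n\otimes\ell^2$, and to $L^2$ functions from $\cO$ to the
Hilbert--Schmidt operators on $\ell^2$. Columns are a special case. Let $1_k$ be
the projection on the first $k$ coordinates of $\ell^2$. A \emph{test function}
is a smooth function with finitely many non-zero entries. Sequences may be
indexed by any infinite set of levels $n$.

\begin{defn}
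We say that $b_n\to b$ \emph{strongly} if $\|b_n-T_nb\|_2\to0$. We say that
$b_n\to b$ \emph{weakly} if $\|b_n\|_2$ is bounded and $\sigma_nb_n\to b$ weakly
in $L^2$.
\end{defn}

\begin{lem}\label{conv}
\begin{enumerate}
\item[(a)] A sequence bounded for $\|\cdot\|_2$ has a weakly convergent
subsequence, and $\|\cdot\|_2$ is lower semi-continuous. The inner product of a
weakly and a strongly convergent sequence converges to that of the limits. If
$b_n\to b$ weakly and $\|\delta_ab_n\|_2$ is bounded, then
$\delta_ab_n\to\delta_ab$ weakly.
\item[(b)] Let $b_n\to b$ strongly with $\|b_n\|\le M$. Then
$\|b\|_\infty\le M$. If $b'_n\to b'$ strongly (or weakly), then $b_nb'_n\to bb'$
and $b'_nb_n\to b'b$ strongly (or weakly). Products with $T_nf\otimes1$, for
smooth $f$, converge in the same way.
\item[(c)] If $\|b_n\|_2$ and the $\|\delta_ab_n\|_2$ are bounded, and
$\lim_k\limsup_n\|b_n-1_kb_n1_k\|_2=0$, then a subsequence converges strongly.
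\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{bms}, $\|T_nb\|_2\to\|b\|_2$ for test functions, and so for all $b$.
Thus $\sigma_nT_nb\to b$ in $L^2$. Part (a) and the first claim of (b) follow.
For strong convergence of the product, use the bound $M$ to replace $b'_n$ by
$T_n$ of a test function. Then replace $b_n$ by $T_n$ of a test function, and
apply \eqref{bms}. The weak case follows by duality.

In (c) we may assume that there is only one entry. The isotypic components with
large Casimir eigenvalue contribute uniformly little. Each isotypic component of
$L^2(\cO)$ is finite-dimensional, and $T_n$ maps it onto the corresponding
component of $\cB^n$, asymptotically isometrically.
\end{proof}

\section{Connections and their action}

Every finitely generated Hilbert $\cB^n$-module has the form
$\Omega=\cL(\cH^n,\cK)$ with $\cK$ a finite-dimensional Hilbert space. Its
\emph{rank} is $r(\cK)=\dim\cK/d_n$. The compatible connections on $\Omega$, in
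the sense of \cite{CR}, are the operators
\[
\nabla_Y\xi=C_Y\xi-\xi U_Y ,
\]
where $C$ is an arbitrary linear map from $\fg$ to the skew-adjoint operators on
$\cK$. We call $C$ a \emph{matrix connection}. Its curvature and its Yang--Mills
functional are
\[
F(Y,Z)=[C_Y,C_Z]-C_{[Y,Z]},\qquad \YM(C)=\sum_{a<b}\|F_{ab}\|_2^2 .
\]
Since $F_{ab}=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, we have
\begin{equation}\label{curv}
\ip{F_{ab}\xi}\eta=\ip{\nabla_a\xi}{\nabla_b\eta}-\ip{\nabla_b\xi}{\nabla_a\eta}
-\ip{\nabla_{[a,b]}\xi}\eta .
\end{equation}
Every representation of $\fg$ has $\YM=0$, whether or not it is related to $\cO$.
So a second term is needed.

\begin{defn}\label{rel}
A \emph{system of relations} for $\cO$ consists of equivariant polynomial maps
$q$ and $q^n$, of bounded degree, from $\fg$ to an orthogonal representation
$\bR^s$ of $G$, such that:
\begin{enumerate}
\item $q^{-1}(0)=\cO$, and $\ker dq_x=T_x\cO$ for $x\in\cO$;
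\item the coefficients of $q^n-q$ are $O(1/n)$, and $q^n(u)=0$ for large $n$;
\item $q_1=|x|^2-|\lambda|^2$ and $q_1^n=|x|^2-c_n$, where $c_n=\sum u_a^2$ is
a scalar.
\end{enumerate}
\end{defn}

For the sphere the Casimir relation (3) suffices. For $S^2\times S^2$ one uses
both Casimir relations, and for $\bC P^2$ one adds the quadratic characteristic
identity, as in \cite{GS}.

\begin{lem}
Every $\cO$ has a system of relations.
\end{lem}

\begin{proof}
The orbit is a real algebraic set, and it is non-singular because it is
homogeneous. So for large $k$ an orthonormal basis of the $G$-module of
polynomials of degree at most $k$ that vanish on $\cO$ gives a map $q$
satisfying (1). Evaluation at $\lambda$ maps the equivariant polynomial maps
onto the vectors fixed by the stabilizer of $\lambda$. Choose a
finite-dimensional subspace on which it is bijective. By \eqref{hw}, this
subspace contains, for large $n$, an $f_n=O(1/n)$ with
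$\sigma_n((q+f_n)(u))(\lambda)=0$. By equivariance and the injectivity of
$\sigma_n$ we get $(q+f_n)(u)=0$. Now adjoin the components in (3).
\end{proof}

\begin{notation}
Fix a system of relations. Fix numbers $\mu_n>0$ with
$\mu_n\to\mu\in(0,\infty]$ and $\mu_n=o(n^2)$. For a matrix connection put
$X_a=-iC_a/n$, and define its \emph{Higgs field} and its \emph{action} by
\[
\phi_j=n\,q^n_j(X),\qquad W(C)=\sum_j\|\phi_j\|_2^2,\qquad
S_n(C)=\YM(C)+\mu_nW(C).
\]
\end{notation}

A \emph{gauge} for $C$ is an isometry $V:\cK\to\cH^n\otimes\ell^2$. Writing
$U_a$ for $U_a\otimes1$, we put
\[
p=VV^*,\qquad \omega_a=(VC_a-U_aV)V^*,\qquad A_a=p\,\omega_a .
\]
The \emph{energy} of the gauge is $\sum\|\omega_a\|_2^2$. We use $V$ to identify
$\cK$ with the range of $p$. Then $A_a=pA_ap=-A_a^*$, and for $\xi\in\Omega$ and
any column $\eta$ one computes
\begin{equation}\label{form}
\begin{gathered}
\omega_a=A_a-\delta_a(p)p,\qquad \delta_ap=-\omega_a-\omega_a^*,\\
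\nabla_a\xi=\delta_a\xi+\omega_a\xi,\qquad
\nabla_a(p\eta)=p\,\delta_a\eta-\omega_a^*\eta .
\end{gathered}
\end{equation}
These formulas also make sense on $\cO$, where they describe a connection by
means of a projection, as in \cite{NR}.

\begin{defn}
A \emph{weak connection} on $\cO$ is a pair $(p,A)$ of functions with values in
the Hilbert--Schmidt operators on $\ell^2$, such that $p\in W^{1,2}$ has
projections as values, and $A_a=pA_ap=-A_a^*\in L^2$. It is a \emph{Sobolev
connection} if $p$ is a test function and $A_a\in W^{1,2}\cap L^4$.
\end{defn}

Since $\delta_a\tr p=2\tr(p\,\delta_ap)=0$, the field $E$ of ranges of $p$ has a
constant finite rank $r$. Define $\omega_a$ and $\nabla_a$ by \eqref{form}. Let
$H^1(E)$ be the Hilbert space of those $\xi\in L^2(E)$ for which the
distributions $\nabla_a\xi$ are in $L^2$. Let $\cD$ consist of its bounded
elements, and let $\Delta=\sum\nabla_a^*\nabla_a$. A \emph{gauge equivalence} is
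a measurable field of unitaries $E_x\to E'_x$ that carries $H^1(E)$ onto
$H^1(E')$ and intertwines the $\nabla_a$.

Elements of $H^1(E)$ lie in $W^{1,1}$ and satisfy
$\delta_a|\xi|^2=2\re\ip{\nabla_a\xi}\xi$. This gives Kato's inequality
$|d|\xi||\le|\nabla\xi|$. It also shows that the truncation
$\xi/\max(1,|\xi|/M)$ does not increase $|\nabla\xi|$, and that it converges to
$\xi$ as $M\to\infty$. An element of $\cD$ lies in $W^{1,2}$, so it is a
$W^{1,2}$-limit of uniformly bounded test functions. The last formula in
\eqref{form} now shows that the sections $p\eta$, with $\eta$ a test function,
are dense in $H^1(E)$. In particular $\nabla_a$ is skew-symmetric.

We say that $(p,A)$ has \emph{curvature} $F$ if $F_{ab}=pF_{ab}p\in L^2$ and
\eqref{curv} holds for all $\xi,\eta\in\cD$. Then we put
$\YM(p,A)=\sum_{a<b}\|F_{ab}\|_2^2$, and otherwise we put $\YM(p,A)=\infty$. For
a Sobolev connection, and also for a matrix connection in any gauge,
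\begin{equation}\label{F}
F_{ab}=p[\delta_ap,\delta_bp]p+p(\delta_aA_b-\delta_bA_a)p+[A_a,A_b]-A_{[a,b]} .
\end{equation}

The gradients of the $q_j$ at $x$ span the normal space to $\cO$, which is the
Lie algebra $\fg_x$ of the stabilizer. So $\sum_a\partial_aq_j\,\delta_a=0$, and
\[
\phi_j=-i\sum_a\partial_aq_j\,A_a\qquad\text{satisfies}\qquad
\phi_j\xi=-i\sum_a\partial_aq_j\,\nabla_a\xi .
\]
We put $W(p,A)=\sum\|\phi_j\|_2^2$ and $S=\YM+\mu W$, with $\infty\cdot0=0$.
These are gauge invariant. We have $\phi=0$ exactly when $A_Y(x)=0$ for
$Y\in\fg_x$. In that case $\nabla$ is a connection in the ordinary sense, and
$\YM$ is the ordinary Yang--Mills functional of the normal metric. So $S$ is the
pure Yang--Mills functional if $\mu=\infty$.

\begin{defn}\label{defconv}
Matrix connections $C^n$ on spaces $\cK_n$ \emph{converge} to $(p,A)$ if they
have gauges of bounded energy in which $p_n\to p$ strongly and $A^n_a\to A_a$
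weakly.
\end{defn}

In that case $\omega^n_a\to\omega_a$ weakly by Lemma \ref{conv}, and
$r(\cK_n)=\|p_n\|_2^2\to r$.

\section{Two estimates for the covariant Laplacian}

Let $C$ be a matrix connection, and let $\Delta=-\sum\nabla_a^2$ on $\Omega$,
with eigenvalues $\Lambda_1\le\Lambda_2\le\cdots$. Let $h_t$ be the heat kernel
of $G$. The first estimate is a form of the diamagnetic inequality.

\begin{lem}\label{heat}
For $t>0$ and $\xi\in\Omega$ we have
\[
\|e^{-t\Delta}\xi\|\le\|\xi\|,\qquad
\|e^{-t\Delta}\xi\|^2\le\|h_t\|_\infty\|\xi\|_2^2,\qquad
\sum_ie^{-2t\Lambda_i}\le\|h_t\|_\infty\,r(\cK).
\]
\end{lem}

\begin{proof}
On $\cL(\cK\oplus(\cH^n\otimes\bC^k))$ consider the semigroup generated by
$\sum\ad(C_a\oplus U_a)^2$. Each summand generates Gaussian averages of
automorphisms. So the semigroup is unital and completely positive, by the
Lie--Trotter formula. It acts as $e^{-t\Delta}$ on rows
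$\Xi=(\xi_1,\dots,\xi_k)$ of elements of $\Omega$. The Kadison--Schwarz
inequality gives
\[
(e^{-t\Delta}\Xi)^*(e^{-t\Delta}\Xi)\le\int h_t(g)\,\alpha_g(\Xi^*\Xi)\,dg
\le\|h_t\|_\infty\big(\tau(\xi_i^*\xi_j)\big)_{ij} ,
\]
because the average of $\alpha_g$ on $\cB^n$ is $\tau$. The case $k=1$ gives the
first two claims. If the $\xi_i$ form an orthonormal basis of eigenvectors, we
get $(e^{-t\Delta}\Xi)(e^{-t\Delta}\Xi)^*\le\|h_t\|_\infty1_\cK$. Applying $\tau$
gives the third claim.
\end{proof}

Applying \eqref{curv} to the pairs $(\psi_b,\psi_a)$, for any family
$\psi=(\psi_a)$ of sections, gives the Weitzenb\"ock formula
\begin{multline}\label{weitz}
\sum_{a,b}\|\nabla_a\psi_b\|_2^2=\sum_{a<b}\|\nabla_a\psi_b-\nabla_b\psi_a\|_2^2
+\Big\|\sum_a\nabla_a\psi_a\Big\|_2^2\\
+\re\sum_{a,b}\ip{(F_{ab}+\nabla_{[a,b]})\psi_b}{\psi_a}.
\end{multline}

\begin{lem}\label{boch}
For $\xi\in\Omega$ we have
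\[
\|\nabla\nabla\xi\|_2\le c\big(\|\Delta\xi\|_2+\|\nabla\xi\|_2
+\YM(C)^{1/2}\|\xi\|\big).
\]
\end{lem}

\begin{proof}
Put $\psi_a=\nabla_a\xi$ and $Q=\|\nabla\nabla\xi\|_2$. The operator $\nabla_a$
is the restriction of the derivation $\partial=\ad(C_a\oplus U_a)$. So
\[
\|\psi_a\|_4^4=-\tau\big(\xi^*\,\partial(\psi_a\psi_a^*\psi_a)\big)
\le3\|\xi\|\,Q\,\|\psi_a\|_4^2 ,
\]
which is the Gagliardo--Nirenberg inequality $\|\psi_a\|_4^2\le3\|\xi\|Q$. Also
$\nabla_a\psi_b-\nabla_b\psi_a=(F_{ab}+\nabla_{[a,b]})\xi$. Thus \eqref{weitz}
and H\"older's inequality give $Q^2\le c(M^2+MQ)$, where $M$ is the sum in
parentheses in the statement.
\end{proof}

\section{The core estimate: a gauge of bounded energy}

\begin{thm}\label{gauge}
For all large $n$, every matrix connection $C$ has a gauge of energy at most
$c\,\big(r(\cK)+\YM(C)+W(C)\big)$.
\end{thm}

The $X_a$ are not assumed to be bounded, so we first truncate them. Put
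$\kappa=1+\sup c_n$.

\begin{lem}\label{trunc}
There are self-adjoint operators $y_a$ on $\cK$ with $\sum y_a^2\le\kappa$ such
that each of
\[
\|X_a-y_a\|_2^2,\qquad d_n^{-1}\operatorname{rank}(X_a-y_a),\qquad
\|q^n_j(y)\|_2^2
\]
is at most $cW(C)/n^2$.
\end{lem}

\begin{proof}
Let $e$ be the spectral projection of $s=\sum X_a^2$ for $[0,\kappa]$, and put
$y_a=eX_ae$. On the range of $1-e$ we have $1\le s\le\kappa(s-c_n)^2$. So
$\tau(1-e)\le\tau((1-e)s)\le\kappa W(C)/n^2$. The first two bounds follow, since
$X_a-y_a=X_a(1-e)+(1-e)X_ae$. Finally, $q^n_j(y)$ has norm at most $c$, and it
agrees with $q^n_j(X)$ on a subspace of codimension at most
$c\operatorname{rank}(1-e)$.
\end{proof}

For $Y,Z\in\fg$ put $Z(s)=e^{-s\ad Y}Z$. Differentiating
$e^{sC_Y}C_{Z(s)}e^{(t-s)C_Y}$ with respect to $s$ gives
\begin{equation}\label{stokes}
C_Ze^{tC_Y}=e^{tC_Y}C_{Z(t)}-\int_0^te^{sC_Y}F(Y,Z(s))\,e^{(t-s)C_Y}\,ds .
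\end{equation}
The same formula holds with $\nabla$ in place of $C$.

\begin{proof}[Proof of Theorem \ref{gauge}]
Put $M=r(\cK)+\YM(C)+W(C)$.

\emph{Step 1: dilation.} Fix a smooth real function $\chi$ on $G$, supported in
a small exponential neighborhood of the identity, with $\int\chi^2=1$. Define an
isometry $V_0:\cK\to L^2(G,\cK)$ by
\[
(V_0v)(\exp Y)=\chi(\exp Y)\,e^{C_Y}v .
\]
Let $R$ be the right regular representation. Define $Y_t$ by
$\exp Y_t=\exp Y\exp tE_a$, and let $Z$ be its derivative at $t=0$. Then
$E_a=\int_0^1Z(s)\,ds$, and the derivative of $e^{C_{Y_t}}$ at $t=0$ is
$e^{C_Y}\int_0^1e^{-sC_Y}C_Ze^{sC_Y}ds$. By \eqref{stokes} this differs from
$e^{C_Y}C_a$ by at most $c\,\YM(C)^{1/2}$ for $\|\cdot\|_2$. The derivative of
$\chi$ contributes at most $c\,r(\cK)^{1/2}$. Thus
\begin{equation}\label{dil}
\sum_a\|R_aV_0-V_0C_a\|_2^2\le cM .
\end{equation}

\emph{Step 2: concentration near $n\lambda$.} Let $V_\gamma$ be $V_0$ followed by
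the projection on the isotypic component of highest weight $\gamma$. We claim that
\begin{equation}\label{conc}
\sum_\gamma|\gamma-n\lambda|^2\,\|V_\gamma\|_2^2\le cM .
\end{equation}
Put $z_a=-iR_a/n$ and
$\varepsilon_\gamma^2=\sum_a\|z_aV_\gamma-V_\gamma y_a\|_2^2$. By \eqref{dil}
and Lemma \ref{trunc}, $\sum\varepsilon_\gamma^2\le cM/n^2$.

Suppose that $|\gamma|\ge2\sqrt\kappa\,n$. On this component
$\sum z_a^2\ge|\gamma|^2/n^2$, so
\[
(|\gamma|/n)\|V_\gamma\|_2\le\varepsilon_\gamma+\sqrt\kappa\,\|V_\gamma\|_2 .
\]
Since $|\lambda|^2\le\kappa$, this gives
$|\gamma-n\lambda|\,\|V_\gamma\|_2\le4n\varepsilon_\gamma$.

For the other $\gamma$ we have $\|z_a\|\le2\sqrt\kappa$ on the component. So,
by telescoping each monomial,
\[
\|q^n_j(z)V_\gamma\|_2\le\|V_\gamma q^n_j(y)\|_2+c\varepsilon_\gamma .
\]
The operator $\sum_jq^n_j(z)^2$ is $G$-invariant, so it is a scalar on the
component. Evaluating it on a highest weight vector and using \eqref{hw}, we see
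that the square root of this scalar is at least $|q(\gamma/n)|-c/n$. By
condition (1) of Definition \ref{rel},
\[
c\,|q(\gamma/n)|\ge\operatorname{dist}(\gamma/n,\cO)=|\gamma/n-\lambda| ,
\]
where the equality holds because both points are dominant. Hence
\[
|\gamma-n\lambda|\,\|V_\gamma\|_2\le
c\Big(n\sum_j\|V_\gamma q^n_j(y)\|_2+n\varepsilon_\gamma+\|V_\gamma\|_2\Big).
\]
Squaring, summing over $\gamma$, and using Lemma \ref{trunc} gives \eqref{conc}.

\emph{Step 3: factoring out $\cH^n$.} Write $\cH_\gamma$ for the irreducible
representation of highest weight $\gamma$. Let $\nu$ be the dominant weight in
the Weyl orbit of $\gamma-n\lambda$. The theorem of Parthasarathy, Ranga Rao and
Varadarajan \cite{PRV} says that $\cH_\nu$ occurs in
$\cH_\gamma\otimes(\cH^n)^*$. So $\cH_\gamma$ occurs in $\cH^n\otimes\cH_\nu$.
Using this for each irreducible summand of $L^2(G,\cK)$, we get an equivariant
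isometry $J:L^2(G,\cK)\to\cH^n\otimes\ell^2$. Here $\ell^2$ carries the
corresponding direct sum $\pi$ of the $\cH_\nu$. Put $V=JV_0$. Then
\[
VC_a-U_aV=J(V_0C_a-R_aV_0)+(1\otimes\pi_a)V .
\]
The Casimir eigenvalue of $\cH_\nu$ is at most $c(1+|\gamma-n\lambda|^2)$. So
\eqref{dil} and \eqref{conc} show that the energy of $V$ is at most $cM$.
\end{proof}

\section{Passing to the limit}\label{seclim}

\begin{prop}\label{compact}
If $r(\cK_n)$, $\YM(C^n)$ and $W(C^n)$ are bounded, then a subsequence of $C^n$
converges. Any two limits of one sequence are gauge equivalent.
\end{prop}

\begin{proof}
Take the gauges of Theorem \ref{gauge}. The columns $\eta_j$ of $p_n$ lie in
$\Omega$, and by \eqref{form} the sum $\sum\|\nabla\eta_j\|_2^2$ is the energy.
Consider the map $\ell^2\to\Omega$ that takes the $j$th basis vector to $\eta_j$.
Projecting on the first $k$ eigenvectors of $\Delta$ approximates this map by one
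of rank at most $k$, with squared Hilbert--Schmidt error at most the energy
divided by $\Lambda_{k+1}$. By Lemma \ref{heat}, $\Lambda_{k+1}\to\infty$
uniformly in $n$.

Now compose the gauge with a unitary of $\ell^2$ so that the basis consists of
singular vectors of this map, in order of decreasing singular value. The energy
is unchanged, and
\[
\|(1-1_k)p_n\|_2^2=\sum_{j>k}\|\eta_j\|_2^2\to0
\]
as $k\to\infty$, uniformly in $n$. By Lemma \ref{conv}, along a subsequence
$p_n$ converges strongly and $A^n$ weakly, and the limit is a weak connection.

Let $V_n$ and $V'_n$ be two sequences of gauges as in Definition \ref{defconv},
and put $w_n=V'_nV_n^*$. Then $w_n=p'_nw_np_n$ and
$\delta_aw_n=-\omega'^{\,n}_aw_n-w_n\omega_a^{n*}$. By Lemma \ref{conv} a
subsequence converges strongly to some $w$ with $w^*w=p$, $ww^*=p'$ and
$\delta_aw=-\omega'_aw-w\omega_a^*$. By \eqref{form}, $w$ is a gauge equivalence.
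\end{proof}

For the rest of this section, and in Sections \ref{sectr} and \ref{secreg}, we
make the following assumption.
\begin{equation}\label{hyp}
\text{$C^n$ converges to $(p,A)$, and $\YM(C^n)$ and $W(C^n)$ are bounded.}
\end{equation}
We write $\Omega_n$ and $\Delta_n$ for the modules and their Laplacians.

\begin{lem}\label{sect}
\begin{enumerate}
\item[(a)] If $\xi_n\in\Omega_n$ and $\|\xi_n\|_2+\|\nabla\xi_n\|_2$ is bounded,
then a subsequence converges strongly to some $\xi\in H^1(E)$, and
$\nabla_a\xi_n\to\nabla_a\xi$ weakly along it.
\item[(b)] For each $\xi\in\cD$ there are $\xi_n\in\Omega_n$ with
$\|\xi_n\|\le\|\xi\|_\infty$ such that $\xi_n\to\xi$ and
$\nabla_a\xi_n\to\nabla_a\xi$ \emph{strongly}.
\item[(c)] If $\xi$ is bounded and lies in the domain of $\Delta$, then
$\nabla_a\xi\in H^1(E)$.
\item[(d)] If $r>0$, then for each $k$ the $k$th eigenvalue of $\Delta_n$
converges to that of $\Delta$.
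\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\xi_n^t=e^{-t\Delta_n}\xi_n$. Then
$\|\xi_n-\xi^t_n\|_2^2\le t\|\nabla\xi_n\|_2^2$. For fixed $t$ the norms
$\|\xi^t_n\|$ are bounded, by Lemma \ref{heat}. Hence
$\delta_a\xi^t_n=\nabla_a\xi^t_n-\omega^n_a\xi^t_n$ is bounded for $\|\cdot\|_2$,
and $\|(1-1_k)\xi^t_n\|_2\le\|(1-1_k)p_n\|_2\|\xi^t_n\|$. By Lemma \ref{conv}(c)
and a diagonal argument, a subsequence of $\xi_n$ converges strongly to some
$\xi\in L^2(E)$. Let $\zeta_a$ be a weak limit of $\nabla_a\xi_n$. For a test
function $\eta$, formula \eqref{form} shows that
$\nabla_a(p_nT_n\eta)\to\nabla_a(p\eta)$ weakly. So
$\ip{\zeta_a}\eta=-\ip\xi{\delta_a\eta-\omega_a^*\eta}$, which says that
$\nabla_a\xi=\zeta_a$.

(b) For $t>0$ put $\xi^t=(1+t\Delta)^{-1}\xi$, and now put
\[
\xi^t_n=(1+t\Delta_n)^{-1}p_nT_n\xi .
\]
By Lemma \ref{heat}, $\|\xi^t_n\|\le\|\xi\|_\infty$. For fixed $t$ both
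$\|\nabla\xi^t_n\|_2$ and $\|\Delta_n\xi^t_n\|_2$ are bounded. By Lemma
\ref{boch}, so is $\|\nabla\nabla\xi^t_n\|_2$. Thus (a) applies both to
$\xi^t_n$ and to $\nabla_a\xi^t_n$. Along a subsequence they converge strongly
to some $\xi'$ and to $\nabla_a\xi'$. Testing the equation for $\xi^t_n$ against
$p_nT_n\eta$ gives
\[
\ip{\xi'}{p\eta}+t\ip{\nabla\xi'}{\nabla(p\eta)}=\ip\xi{p\eta}.
\]
The sections $p\eta$ are dense in $H^1(E)$, so $\xi'=\xi^t$, and the whole
sequence converges. Since $\xi^t\to\xi$ in $H^1(E)$, we can take
$\xi_n=\xi_n^{t_n}$ with $t_n\to0$ slowly.

(c) The equation for $\xi^t_n$ shows that $\Delta_n\xi^t_n\to\Delta\xi^t$
strongly, and $\|\Delta\xi^t\|_2\le\|\Delta\xi\|_2$. So (a) and Lemma \ref{boch}
show that $\nabla_a\xi^t$ is bounded in $H^1(E)$ uniformly in $t$. Let $t\to0$.

(d) By the min-max principle, (b) gives the upper bound and (a) the lower bound,
as in \cite{KS}. The min-max values of $\Delta$ tend to infinity by Lemma
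\ref{heat}, so they are its eigenvalues.
\end{proof}

\begin{prop}\label{lsc}
The limit $(p,A)$ has curvature $F\in L^2$, and $F^n_{ab}\to F_{ab}$ and
$\phi^n_j\to\phi_j$ weakly.
\end{prop}

\begin{proof}
Let $F_{ab}$ be a weak limit point of $F^n_{ab}$. For $\xi,\eta\in\cD$ take
$\xi_n,\eta_n$ as in Lemma \ref{sect}(b). Every term of \eqref{curv} converges,
so $F$ is the curvature of $(p,A)$. The curvature is unique, so the whole
sequence converges.

We have $X_a\xi_n-\xi_nu_a=-(i/n)\nabla_a\xi_n$ and $q^n(u)=0$. So
$\phi^n_j\xi_n=n\big(q_j^n(X)\xi_n-\xi_nq_j^n(u)\big)$ is obtained from $q^n_j$
by replacing each ordered monomial $x_{a_1}\cdots x_{a_k}$ by
\begin{equation}\label{tele}
-i\sum_lX_{a_1}\cdots X_{a_{l-1}}(\nabla_{a_l}\xi_n)\,u_{a_{l+1}}\cdots u_{a_k}.
\end{equation}
Now $X_a=u_ap_n-(i/n)\omega^n_a$ converges strongly to $x_ap$. By Lemma
\ref{trunc} so does $y_a$, which is bounded in norm. Let $\psi_n$ be the result
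of replacing $X$ by $y$ in the expression for $\phi^n_j\xi_n$. By Lemma
\ref{conv}(b), $\psi_n\to-i\sum\partial_aq_j\nabla_a\xi=\phi_j\xi$ strongly. The
difference $\phi^n_j\xi_n-\psi_n$ is bounded for $\|\cdot\|_2$ and has rank
$O(d_n/n^2)$. So it tends to $0$ for $\|\cdot\|_1$, and hence weakly. Thus every
weak limit point of $\phi^n_j$ equals $\phi_j$.
\end{proof}

\section{Parallel transport and Wilson loops}\label{sectr}

On $\Omega_n$ parallel transport is given by
$e^{\nabla_Y}\xi=e^{C_Y}\xi e^{-U_Y}$.

\begin{prop}\label{transp}
Assume \eqref{hyp}. Each $\nabla_Y$ is essentially skew-adjoint on $\cD$. If
$\xi_n\to\xi$ strongly, then $e^{\nabla_Y}\xi_n\to e^{\nabla_Y}\xi$ strongly.
There are unitaries $t_Y(x)$ between the fibers of $E$ such that
\[
(e^{\nabla_Y}\xi)(x)=t_Y(x)\,\xi(\exp(-Y)x).
\]
The operator $e^{\nabla_Y}$ preserves $\cD$, and \eqref{stokes} holds on $\cD$
with $\nabla$ in place of $C$.
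\end{prop}

\begin{proof}
Let $\zeta\in L^2(E)$ be orthogonal to $(1\pm\nabla_Y)\cD$. Then
$\delta_Y\zeta=\pm\zeta-\omega_Y\zeta\in L^1$. So $\zeta$ is absolutely
continuous along almost every orbit of $\exp tY$, and
$\delta_Y|\zeta|^2=\pm2|\zeta|^2$. The flow preserves the measure, so $\zeta=0$.

By Lemma \ref{sect}(b), the contractions $(1\pm\nabla_Y)^{-1}$ converge on the
dense subspaces $(1\pm\nabla_Y)\cD$. So they preserve strong convergence. By the
Stone--Weierstrass theorem, so do all functions of $i\nabla_Y$ in $C_0(\bR)$.
The same then follows for bounded continuous functions, and in particular for
$e^{\nabla_Y}$.

The identity $e^{\nabla_Y}(\xi_nT_nf)=(e^{\nabla_Y}\xi_n)T_n(\alpha_{\exp Y}f)$
passes to the limit. A unitary operator with this covariance has the stated
form. Finally, apply \eqref{stokes} to the $\xi_n$ of Lemma \ref{sect}(b). The
sections $e^{s\nabla_Y}\xi_n$ are bounded in norm and converge strongly, so the
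right side converges weakly, by Proposition \ref{lsc} and dominated convergence.
Lemma \ref{sect}(a) identifies the limit of the left side.
\end{proof}

Suppose that $\exp Y_1\cdots\exp Y_k$ is the identity of $G$. Then
$e^{\nabla_{Y_1}}\cdots e^{\nabla_{Y_k}}$ acts on $E$ by a field of unitaries
$\mathrm{Hol}(x)$. This is the holonomy around the corresponding polygon based
at $x$. The next result identifies the limits of the gauge-invariant observables
of \cite{IIKK}.

\begin{cor}\label{wilson}
Assume \eqref{hyp}. For such $Y_1,\dots,Y_k$, and any $Z\in\fg$,
\[
\tau\big(e^{C^n_{Y_1}}\cdots e^{C^n_{Y_k}}\,e^{C^n_Z/n}\big)\longrightarrow
\int_\cO\tr\mathrm{Hol}(x)\,e^{i\ip Zx}\,dx .
\]
\end{cor}

\begin{proof}
The factors $e^{-U_{Y_l}}$ multiply to $1$. So Proposition \ref{transp}, applied
to the columns of $p_n$, shows that
$e^{C^n_{Y_1}}\cdots e^{C^n_{Y_k}}\to\mathrm{Hol}$ strongly. Also
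$\|e^{iX_Z}-e^{iy_Z}\|_2\le\|X_Z-y_Z\|_2\to0$, and $e^{iy_Z}\to e^{i\ip Zx}p$
strongly by Lemma \ref{conv}(b).
\end{proof}

\section{Approximating a given connection}

Here we use the quantization of projections from \cite{Haw}.

\begin{prop}\label{recov}
Every Sobolev connection $(p,A)$ with $S(p,A)<\infty$ is the limit of matrix
connections $C^n$, defined for all large $n$, with $S_n(C^n)\to S(p,A)$.
\end{prop}

\begin{proof}
Call a sequence $b_n\in M_k(\cB^n)$ \emph{regular}, with smooth symbol $f$, if
$b_n-T_nf$ and each of its iterated $\delta$-derivatives is $O(1/n)$ in norm. By
\eqref{bms} and equivariance, the regular sequences form a $*$-algebra that
contains the $u_a$ and is closed under the $\delta_a$. Passing to the symbol
respects all of these operations.

Suppose first that $A$ is smooth. The spectrum of $T_np$ is within $O(1/n)$ of
$\{0,1\}$. Let $p_n$ be its spectral projection for $(1/2,\infty)$. The Cauchy
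integral of the resolvent shows that $p_n$ is regular with symbol $p$. Let
$\cK_n$ be its range, and put
\[
A^n_a=p_nT_n(A_a)p_n,\qquad C^n_a=p_nU_ap_n+A^n_a .
\]
Then $C^n$ converges to $(p,A)$, and the energies converge. By \eqref{F}, $F^n$
is regular with symbol $F$. The sequence $X_a$ is regular with symbol $x_ap$. So
\eqref{tele}, applied to the columns of $p_n$, shows that $\phi^n$ is regular
with symbol $\phi$. Thus $\YM$ and $W$ converge. If $\mu=\infty$ then $\phi=0$,
and $\mu_nW(C^n)=O(\mu_n/n^2)\to0$.

In general, approximate $A$ in $W^{1,2}\cap L^4$ by smooth fields. If $\phi=0$,
we preserve this condition by projecting the index $a$ onto $T_x\cO$. The
actions converge by \eqref{F}. A diagonal sequence then has the required
properties, because the energies stay bounded and the weak topology is
metrizable on bounded sets.
\end{proof}

\section{Orbits of dimension at most four}\label{secreg}

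The orbits with $N\le4$ are $S^2$, $S^2\times S^2$ and $\bC P^2$. So far $E$ is
only a measurable bundle, and Uhlenbeck's theorem does not apply to it.

\begin{thm}\label{reg}
Assume \eqref{hyp}, and let $N\le4$. Then $(p,A)$ is gauge equivalent to a
Sobolev connection.
\end{thm}

We will construct local frames of harmonic sections. Assume that $r>0$. Fix
$x_0\in\cO$, and let $B_\rho$ be the geodesic ball of radius $\rho$ about $x_0$.
Below, $o(1)$ refers to $\rho\to0$. We first find a frame whose scale-invariant
energy is small.

\begin{lem}\label{frame}
For each small $\rho$ there is a row $\Xi=(\xi_1,\dots,\xi_r)$ of elements of
$\cD$ with $|\xi_i|\le1$ and
\[
\rho^{2-N}\int_{B_\rho}|\nabla\Xi|^2=o(1),\qquad
\rho^{-N}\int_{B_\rho}|\Xi^*\Xi-1|^2=o(1).
\]
\end{lem}

\begin{proof}
For $Y\in\fg$ let $\theta_Y$ be obtained by applying $e^{\nabla_Y}$ to the
columns of $p$. Then $\theta_Y(x)$ is a coisometry from $\ell^2$ onto $E_x$. We
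claim that $Y$ can be chosen, depending on $\rho$, so that
\begin{equation}\label{small}
\rho^{2-N}\int_{B_\rho}|\nabla\theta_Y|^2=o(1).
\end{equation}
If $N=2$, take $Y=0$, for which $|\nabla\theta_0|=|\omega|\in L^2$. Let $N=4$,
and let $|Y|\le1$. By Proposition \ref{transp} and \eqref{stokes},
\[
\|\nabla\theta_Y\|_{L^2(B_\rho)}\le\|\omega\|_{L^2(\exp(-Y)B_\rho)}
+c\int_0^1\|F\|_{L^2(\exp(-sY)B_\rho)}\,ds .
\]
Choose $Y$ at random in a small fixed ball about $0$. For every $x$, the point
$\exp(sY)x$ is within distance $s$ of $x$, and its distribution has density at
most $cs^{-4}$. So, by the Cauchy--Schwarz inequality, the mean of the right
side is at most
\[
c\rho^2\|\omega\|_2+c\int_0^1\min\big(1,(\rho/s)^2\big)\,
\|F\|_{L^2(B_{\rho+s})}\,ds .
\]
Substitute $s=\rho s'$. Dominated convergence shows that this is $o(\rho)$,
which proves \eqref{small}.

The function $P=\theta_Y^*\theta_Y$ has projections of rank $r$ as values, and
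$|dP|\le2|\nabla\theta_Y|$. By Poincar\'e's inequality, one of its values $P_0$
satisfies $\rho^{-N}\int_{B_\rho}|P-P_0|^2=o(1)$. Let $v$ be an isometry of
$\bC^r$ onto the range of $P_0$, and put $\Xi=\theta_Yv$. Then
$\Xi^*\Xi-1=v^*(P-P_0)v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By the inequalities of Kato and Sobolev, $H^1(E)\subset L^4$. So \eqref{curv}
and \eqref{weitz} extend from $\cD$ to $H^1(E)$. Let $\Gamma$ be the Dirichlet
Green function of a ball contained in $B_\rho$. For $f\in W^{1,2}$ vanishing
outside $B_\rho$ we have
\begin{equation}\label{hardy}
\sup_y\int\Gamma(x,y)f(x)^2\,dx\le c\rho^{4-N}\|df\|_2^2 .
\end{equation}
For $N=4$ this is Hardy's inequality, since
$\Gamma\le c\operatorname{dist}(x,y)^{-2}$. For $N=2$ it follows from
$\|\Gamma(\cdot,y)\|_2\le c\rho$ and $\|f\|_4^2\le c\rho\|df\|_2^2$.

\emph{Step 1: harmonic replacement.} Take $\Xi$ from Lemma \ref{frame}. Let
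$\zeta_i$ minimize $\|\nabla\zeta\|_2$ among the elements of $H^1(E)$ that equal
$\xi_i$ outside $B_\rho$. The inequalities of Kato and Poincar\'e give
\[
\|\zeta-\xi_i\|_2\le c\rho\,\|\nabla(\zeta-\xi_i)\|_2 .
\]
So there is a unique minimizer, and the row $(\zeta_i)$ satisfies both estimates
of Lemma \ref{frame}. By truncation, $|\zeta_i|\le1$.

Let $\zeta$ be one of the $\zeta_i$. It satisfies $\Delta\zeta=0$ weakly in
$B_\rho$. So for $\chi\in C_c^\infty(B_\rho)$ the bounded section $\chi\zeta$ is
in the domain of $\Delta$. By Lemma \ref{sect}(c), the sections
$\psi_a=\chi\nabla_a\zeta$ are in $H^1(E)$. We have
\begin{align*}
\sum_a\nabla_a\psi_a&=\sum_a\delta_a\chi\,\nabla_a\zeta,\\
\nabla_a\psi_b-\nabla_b\psi_a&=\chi(F_{ab}+\nabla_{[a,b]})\zeta
+\delta_a\chi\,\nabla_b\zeta-\delta_b\chi\,\nabla_a\zeta .
\end{align*}
Choose $0\le\chi\le1$ with $\chi=1$ on $B_{\rho/2}$ and $|d\chi|\le c/\rho$. Put
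$Q=\|\nabla\psi\|_2$. Then $\|\psi\|_4\le cQ$ and $\|\psi\|_2\le c\rho Q$. So
\eqref{weitz} gives
\[
Q^2\le c\|F\|^2_{L^2(B_\rho)}+c\rho^{-2}\int_{B_\rho}|\nabla\zeta|^2
+c\big(\|F\|_{L^2(B_\rho)}+\rho\big)Q^2 .
\]
For small $\rho$ the last term can be absorbed. Hence $\rho^{4-N}Q^2=o(1)$.

\emph{Step 2: the Gram matrix.} The functions $g_{ij}=\ip{\zeta_i}{\zeta_j}$
satisfy
\begin{equation}\label{gram}
\sum_a\delta_a^2g_{ij}=2\sum_a\ip{\nabla_a\zeta_i}{\nabla_a\zeta_j}
\quad\text{in }B_\rho .
\end{equation}
By \eqref{hardy} with $f=|\psi|$, the Green potential of the right side on
$B_{\rho/2}$ is uniformly $o(1)$. After subtracting it from $g-1$ we are left
with a harmonic function whose mean square on $B_{\rho/2}$ is $o(1)$. So
$g-1=o(1)$ uniformly on $B_{\rho/4}$. Fix $\rho$ so small that $g\ge1/2$ there.

Now let $\zeta$ and $\zeta'$ be two of these harmonic sections, constructed on
balls that may be different. On the intersection of the balls,
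$\ip\zeta{\zeta'}$ is locally in $W^{2,2}$ and satisfies \eqref{gram}. We claim
that it is continuous. Locally the right side of \eqref{gram} is dominated by
$f^2$ for some non-negative $f\in W^{1,2}$ with small support. Its part on
$\{f\le2M\}$ is bounded, and so has a continuous potential. The rest is
dominated by $4(f-M)_+^2$. By \eqref{hardy}, its potential tends uniformly to
$0$ as $M\to\infty$. This proves the claim.

\emph{Step 3: the bundle.} Cover $\cO$ by finitely many of the balls
$B_{\rho/4}$, and collect all of the sections $\chi\zeta_i$ into one row
$\Theta$. It is bounded, the entries of $\nabla_a\Theta$ are in $H^1(E)$, and
$\Theta\Theta^*\ge1/2$ on $E$. The matrix function $g=\Theta^*\Theta$ is
continuous and lies in $W^{2,2}\subset W^{1,4}$. It has rank $r$ and non-zero
eigenvalues at least $1/2$, almost everywhere and therefore everywhere. So its
support projection is continuous. Choose a smooth projection $p_0$ within $1/2$
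of it, and put
\[
w=\Theta\,p_0\,(p_0gp_0)^{-1/2},
\]
the inverse being taken on the range of $p_0$. Then $w$ maps the range of $p_0$
unitarily onto $E$. By the chain rule, $\nabla w\in L^4$ and
$\nabla\nabla w\in L^2$. Thus $A'_a=w^*(\nabla_aw)p_0$ lies in
$W^{1,2}\cap L^4$, and $w$ is a gauge equivalence from $(p_0,A')$ to $(p,A)$.
\end{proof}

\section{The main theorem and its proof}

\begin{thm}\label{main}
Let $\cO$ be any integral coadjoint orbit of $G$, with any system of relations.
Let $\mu_n\to\mu\in(0,\infty]$, with $\mu_n=o(n^2)$.
\begin{enumerate}
\item Every sequence of matrix connections with $r(\cK_n)$ and $S_n(C^n)$
bounded has a subsequence that converges to a weak connection. The limit of the
subsequence is unique up to gauge equivalence, and along it $r(\cK_n)$ converges
to an integer, the rank of the limit.
\item If $C^n$ converges to $(p,A)$, then $S(p,A)\le\liminf S_n(C^n)$. If
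$S_n(C^n)$ is bounded, then the eigenvalues of the covariant Laplacians and the
Wilson loops converge, as in Lemma \ref{sect}(d) and Corollary \ref{wilson}.
\item Every Sobolev connection with $S(p,A)<\infty$ is the limit of a sequence
with $S_n(C^n)\to S(p,A)$.
\item If $\dim\cO\le4$, then every limit of a sequence of bounded action is
gauge equivalent to a Sobolev connection on a smooth vector bundle.
\end{enumerate}
Thus for $S^2$, $S^2\times S^2$ and $\bC P^2$ the actions $S_n$
$\Gamma$-converge, on gauge equivalence classes, to the functional that equals
$S$ on Sobolev connections and $+\infty$ elsewhere. If $\mu=\infty$, this is the
classical Yang--Mills functional.
\end{thm}

\begin{proof}
The $\mu_n$ are bounded below, so a bound on $S_n$ is a bound on $\YM$ and on
$W$. Thus (1) follows from Proposition \ref{compact} and the remark after
Definition \ref{defconv}.

For (2), we may pass to a subsequence on which $S_n(C^n)$ tends to a finite
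lower limit. Then \eqref{hyp} holds. By Proposition \ref{lsc} and Lemma
\ref{conv}(a), both $\YM$ and $W$ are lower semi-continuous. If $\mu=\infty$,
then $W(C^n)\to0$, so $\phi=0$. This proves the inequality. Part (3) is
Proposition \ref{recov}, and part (4) is Theorem \ref{reg}.
\end{proof}

The bound on the rank in (1) is needed, because every direct sum of copies of
$U$ has action $0$. The restriction on the dimension in (4) is needed too, for
the same reason as in the classical theory \cite{PR}.

\begin{exam}\label{sing}
Let $N\ge6$. Choose $f\in W^{1,4}(\cO,S^4)$ such that the pull-back of the
volume form is not closed. By \cite{Bet}, $f$ is a weak $W^{1,4}$-limit of
smooth maps $f_k$. Let $P$ be a smooth projection for the instanton bundle on
$S^4$. By \eqref{F}, the connections $(P\circ f_k,0)$ have bounded action and
bounded energy. By Proposition \ref{recov} and a diagonal argument,
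$(P\circ f,0)$ is a limit of matrix connections of bounded action. Its form
$\tr(F\wedge F)$ is not closed. For a Sobolev connection this gauge-invariant
form is closed, by smooth approximation.
\end{exam}

\section{The sphere and its monopole modules}

Let $G=SU(2)$, with $[E_a,E_b]=\epsilon_{abc}E_c$ and $|\lambda|=1/2$, so that
$d_n=n+1$. We use only the Casimir relation. Then $S_n$ is the action displayed
in the introduction, and $\cO$ with the normal metric is the unit sphere. We
orient it at $x$ by $(\delta_{Y_1},\delta_{Y_2})$, where $(Y_1,Y_2,x/|x|)$ is a
positive orthonormal basis of $\fg$.

\begin{thm}\label{RR}
Let $C^n$ have bounded action, and let it converge to a connection on a bundle
of rank $r$ and degree $k$. Then $\dim\cK_n=r(n+1)+k$ for all large $n$.
\end{thm}

\begin{proof}
We compute the signature of the matrix used in \cite{Stn}. Put $m=\dim\cK_n$,
$R=(n+1)/2$ and $L_a=nX_a$. Put $b_c=-iF_{ab}$ for $(a,b,c)$ cyclic. With the
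Pauli matrices $\varsigma_a$, define $D=\sum\varsigma_a\otimes L_a-\frac12$ on
$\bC^2\otimes\cK_n$. Then
\[
D^2=R^2(1+s+t),\qquad s=\frac{n\phi}{R^2},\qquad
t=\frac1{R^2}\sum_c\varsigma_c\otimes b_c .
\]
The unnormalized Hilbert--Schmidt norms of $s$ and $t$ are $O(n^{-1/2})$ and
$O(n^{-3/2})$. So $D$ is invertible for large $n$, and $\|D\|\le2R$. Its
signature is an even integer, say $-2l$. The power series gives
\[
(1+s+t)^{-1/2}=(1+s)^{-1/2}-t/2+O(n^{-2})
\]
in the unnormalized trace norm. Multiply by $D$ and take the trace. Since the
Pauli matrices have trace $0$, we obtain
\[
-2lR=-m+\frac12\Tr_{\cK_n}s-\frac1{R^2}\sum_c\Tr_{\cK_n}(L_cb_c)+O(1/n).
\]
Now $X_c\to x_cp$ strongly, while $\phi^n$ and $F^n$ converge weakly. Hence
\[
m-l(n+1)\longrightarrow I(p,A):=2\int\tr\phi-4\int\sum_cx_c\tr b_c .
\]
It follows that $l=r$ and $m-r(n+1)=I(p,A)$ for large $n$.

The number $I$ is gauge invariant. By Proposition \ref{recov} with $\mu_n=1$, it
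is an integer for every Sobolev connection. It is continuous in $A$, so it
depends only on the bundle. For a smooth connection with $\phi=0$ it equals
$\frac i{2\pi}\int_{S^2}\tr F$, which is the degree.
\end{proof}

In particular, take the module $\cL(\cH^n,\cH^{n+k})$ of \cite{R2} with its flat
connection. The inclusion $\cH^{n+k}\subset\cH^n\otimes\cH^{|k|}$ is a gauge of
bounded energy. The estimates in sections 10 and 11 of \cite{R2} show that its
projections converge to that of Rieffel's monopole bundle with index $k$. By
Theorem \ref{RR}, \emph{every} sequence of connections of bounded action on these
modules subconverges to a connection on that same bundle.

\begin{cor}
Fix integers $r\ge1$ and $k$. The minimum of $S_n$ over matrices of size
$r(n+1)+k$ converges to the minimum of $S$ over Sobolev connections on the bundle
of rank $r$ and degree $k$. Every sequence of minimizers has a subsequence that
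converges to a minimizer.
\end{cor}

\begin{proof}
Matrix minimizers exist because $W$ is coercive. By Theorem \ref{RR}, the
sequences of Theorem \ref{main}(3) have the prescribed size for large $n$. So the
upper limit of the minima is at most $\inf S$. By parts (1) and (4) of Theorem
\ref{main}, and Theorem \ref{RR} again, minimizers subconverge to a Sobolev
connection on the prescribed bundle. Now apply part (2).
\end{proof}

\section{Critical points}

Convergence of critical points does not follow from $\Gamma$-convergence, but it
does follow from Lemma \ref{sect}. We return to a general orbit. An
\emph{admissible variation} of $(p,A)$ is a finite sum of fields
\[
B_b=\xi f_b\eta^*-\eta f_b\xi^* ,
\]
where $\xi,\eta\in\cD$ and $f:\cO\to\fg$ is smooth. If $\mu=\infty$ we require
that $f(x)\in T_x\cO$. For a Sobolev connection these include all smooth
variations (with vanishing Higgs field, if $\mu=\infty$).

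\begin{thm}\label{crit}
Let $C^n$ be critical points of $S_n$, with bounded action, that converge to
$(p,A)$. Suppose that $\dim\cO\le4$, or more generally that the $\|C^n_a\|/n$
are bounded. Then $(p,A)$ is a critical point of $S$ for all admissible
variations. If $\dim\cO\le4$ and $\mu=\infty$, it is locally gauge equivalent to
a smooth solution of the Yang--Mills equation.
\end{thm}

\begin{proof}
We have $\|\sum X_a^2-c_n\|\le d_n^{1/2}W(C^n)^{1/2}/n$. So the $X_a$ are indeed
bounded if $N\le4$. Take $\xi_n$ and $\eta_n$ from Lemma \ref{sect}(b), and vary
$C^n$ in the direction
\[
B^n_b=\xi_nT_n(f_b)\eta_n^*-\eta_nT_n(f_b)\xi_n^* .
\]
The variation of $F^n_{ab}$ is $[C^n_a,B^n_b]-[C^n_b,B^n_a]-B^n_{[a,b]}$. By the
Leibniz rule and Lemma \ref{conv}(b), it converges strongly to the variation of
$F_{ab}$. Since $F^n\to F$ weakly, the first variation of $\YM$ converges.

The variation of $\phi^n_j$ is a linear combination of products of one $B^n_b$
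with $X$'s on both sides. By the telescoping in \eqref{tele}, moving the $X$'s
past $\xi_n$ and $\eta_n$ turns them into $u$'s, with an error $O(1/n)$ for
$\|\cdot\|_2$. Put $g_j=\sum_b\partial_bq_j\,f_b$. By \eqref{bms}, the variation
of $\phi^n_j$ is
\[
-i\big(\xi_nT_n(g_j)\eta_n^*-\eta_nT_n(g_j)\xi_n^*\big)+O(1/n).
\]
This converges strongly to the variation of $\phi_j$, which settles the case
$\mu<\infty$. If $\mu=\infty$, then $g_j=0$. The first variation of $\mu_nW$ is
then $O(\mu_n\|\phi^n\|_2/n)=O(\mu_n^{1/2}/n)$, which tends to $0$.

In the situation of the last statement, Theorem \ref{reg} shows that the limit
is a $W^{1,2}$ weak solution of the Yang--Mills equation on a smooth bundle. In
dimension at most four such a solution is smooth in a local Coulomb gauge
\cite{Uhl}.
\end{proof}

\end{document}
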